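\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{remintro}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\LC}{\operatorname{LC}}
\newcommand{\Aut}{\operatorname{Aut}}

\title[Rational curves on moduli of log Calabi--Yau pairs]{Rational curves on the moduli spaces of maximal log Calabi--Yau pairs}
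\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hacking, Keel, and Yu conjectured that the moduli space of triples $(X,E,\Theta)$, where $(X,E)$ is a smooth log Calabi--Yau pair with maximal boundary and $\Theta$ is an ample divisor, is unirational. They singled out uniruledness as already unclear. We prove uniruledness in every dimension and for every polarization, apart from the component of projective space with a hyperplane, which is a point. We also prove that the KSBA compactification is rationally chain connected once the polarization is sufficiently divisible. Unirationality itself is not established here.
\end{abstract}

\maketitle

\section*{Introduction}
The birational geometry of a moduli space tends to become complicated as the numerical invariants grow. For instance, the moduli spaces of curves and of polarized $K3$ surfaces are eventually of general type. Mirror symmetry predicts a very different behavior for log Calabi--Yau varieties with maximal boundary, whose moduli should be governed by toric geometry in all dimensions and degrees.

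To be precise, a {\it maximal pair} $(X,E)$ consists of a connected smooth complex projective variety $X$ of dimension $n\ge1$ and a simple normal crossing divisor $E\in|-K_X|$ with a $0$-stratum. Let $Q$ be a connected component of the coarse moduli space of triples $(X,E,\Theta)$, where $\Theta$ is an effective ample divisor containing no $0$-stratum. For $0<\epsilon\ll1$ the pair $(X,E+\epsilon\Theta)$ is stable in the sense of Koll\'ar--Shepherd-Barron and Alexeev (KSBA), and one obtains a compactification $\oQ$. Hacking, Keel, and Yu conjectured that $Q$ is unirational and, more precisely, that $\oQ$ has a finite cover by a complete toric variety \cite[Conj.~1.1 and 1.2]{hky}. They add that ``even the conjecture that $Q$ is {\it uniruled} does not strike us as at all obvious.''

The conjectures are known for toric pairs (\cite{ksz}, \cite{alexeev}). In dimension two they were proved for certain del Pezzo pairs in \cite{hky}, and then in general by Alexeev--Arg\"uz--Bousseau \cite{aab}. These proofs rest on explicit constructions of the universal family, which are not available in higher dimensions. In this paper, we prove the uniruledness conjecture, together with a global connectedness statement.

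\begin{mainthm}
Let $(X,E,\Theta)$ be a triple as above, of any dimension $n$. For $m\geq 1$, let $Q_m$ be the component of the moduli space containing $(X,E,m\Theta)$, and put $Q=Q_1$.
\begin{itemize}
\item[i)] Either $X=\bP^n$, $E$ is the coordinate simplex, and $\Theta$ is a hyperplane, in which case $Q$ is a point, or $Q$ is uniruled.
\item[ii)] There is an $m_0\ge1$ such that, for every positive multiple $m$ of $m_0$, the KSBA compactification $\oQ_m$ and its normalization are rationally chain connected.
\end{itemize}
\end{mainthm}

\begin{remintro}
Both statements are predicted by the toric cover conjecture, and both fall short of it. In particular, rational chain connectedness of a singular variety does not imply rational connectedness. Part ii) reduces the rational connectedness of $\oQ_m$ to a question about its singularities (Cor.~\ref{corklt}).
\end{remintro}

All our rational curves are obtained by fixing $(X,E)$ and moving $\Theta$. For i), the issue is that $\Theta$ could be rigid modulo automorphisms. We exclude this by counting sections on the strata of dimension at most two. For ii), we show that $\Theta$ can be degenerated so that the stable limit retains none of the moduli of $(X,E)$. This is done in steps, each of which enlarges a torus acting on the limit. The main difficulty is that the intermediate limits are reducible and non-normal, and a component with moduli has to be eliminated entirely, not merely shrunk. We achieve this by choosing sections that are extremal with respect to log canonical valuations, compatibly along the faces of the moment polytopes (Prop.~\ref{propgauge}).

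We use the small coefficient approach of Hacking \cite{hacking}, in the general form given by Koll\'ar--Xu \cite{kxmoduli} and Birkar \cite{birkarmoduli}, and Koll\'ar's theory of log canonical centers \cite{kollar}. Our last degeneration is that of Kapranov--Sturmfels--Zelevinsky \cite{ksz}. Degenerations along log canonical places are central to \cite{abb} and to the work of Blum--Liu \cite{bl} on valuatively independent bases. Degenerations to unions of toric varieties are constructed by Chiriv\`i--Fang--Littelmann \cite{cfl} for varieties with a suitable stratification, which a maximal pair need not have.

\subsection*{Organization}
In Section \ref{sectreview} we review the moduli spaces $Q$ and $\oQ$. Uniruledness is proved in Section \ref{sectuniruled}. In Section \ref{sectcenters} we discuss stable limits with a torus action, and in Section \ref{sectgauge} we construct the extremal sections. These are used in Section \ref{sectdeg} to produce limits without moduli. Rational chain connectedness is deduced in Section \ref{sectrcc}.

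\section{Review of the moduli of maximal pairs}\label{sectreview}

\subsection{The open moduli space}
Let $(X,E)$ be a maximal pair and $L$ an ample line bundle. The variety $X$ is rationally connected \cite{kxdual}, so $H^i(\calO_X)=0$ for $i>0$. A {\it stratum} is a connected component of an intersection of components of $E$; we count $X$ as a stratum. For a stratum $S$, let $E_S$ be the union of the smaller strata in $S$. By adjunction, $\calO_S(-E_S)\cong\omega_S$.

\begin{lemma}\label{lemcount}
We have $H^i(X,L)=0$ for $i>0$, and
$$h^0(X,L)=\sum_S h^0(S,\omega_S\otimes L),$$
where the sum is over all strata.
\end{lemma}
\begin{proof}
Add the strata one at a time, in order of increasing dimension. If $W'=W\cup S$ is one such step, then $W\cap S=E_S$ as schemes, since locally all the ideals involved are squarefree monomial ideals. Thus the kernel of $\calO_{W'}\to\calO_W$ is $\omega_S$. The claims follow from Kodaira vanishing.
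\end{proof}

The deformations of $(X,E)$ as a normal crossing pair are unobstructed \cite{kkp}. Line bundles extend uniquely to deformations, and sections of ample ones extend by Lemma \ref{lemcount}. Hence the moduli stack of triples is smooth, and each $Q_m$ is irreducible.

Take $L=\calO_X(\Theta)$, and let $|mL|^\circ\subset|mL|$ be the open set of divisors containing no $0$-stratum. Let $(X_b,E_b,L_b)_{b\in B}$ be a versal algebraic family through $(X,E,L)$, with $B$ smooth and irreducible and all $L_b$ ample. For each $m$, the spaces $|mL_b|^\circ$ form an open subset of a projective bundle over $B$, and this open subset dominates $Q_m$.

\subsection{The compactification}
A {\it polarized Calabi--Yau pair} $(Y,E_Y,\Theta_Y)$ is a connected projective slc pair $(Y,E_Y)$ with $K_Y+E_Y\sim_\bQ0$, together with an effective ample $\bQ$-Cartier integral divisor $\Theta_Y$ such that $(Y,E_Y+\epsilon\Theta_Y)$ is slc for small $\epsilon$.

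\begin{theorem}[Koll\'ar--Xu \cite{kxmoduli}, Birkar \cite{birkarmoduli}]\label{thmkx}
After a finite base change, a polarized Calabi--Yau pair over $\bC((t))$ extends uniquely to a family $(\calY,\calE,\mathcal H)$ over $\bC[[t]]$ such that $K_\calY+\calE\sim_\bQ0$, the divisor $\mathcal H$ is $\bQ$-Cartier and ample, and $(\calY,\calE+\calY_0+\epsilon\mathcal H)$ is slc for small $\epsilon$. The irreducible components of the coarse moduli space of polarized Calabi--Yau pairs are projective. In particular, for $\epsilon$ small, $\oQ_m$ parameterizes such pairs.
\end{theorem}

\begin{definition}
Let $F_m(X)\subset\oQ_m$ be the closure of the image of $|mL|^\circ$. A {\bf limit} of $(X,E,L)$ is a pair $(Y,E_Y,\Theta_Y)$ that lies in $F_m(X)$ for some $m$.
\end{definition}

Thus, a limit is the central fiber of a stable family $(\calX,\calE,\mathcal H)$ over a smooth curve germ whose generic fiber is $(X,E)$ with a divisor in $|mL|$. If $(Y,E_Y,\Theta_Y)$ lies in $F_m(X)$, then $(Y,E_Y,k\Theta_Y)$ lies in $F_{km}(X)$.

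\begin{lemma}\label{lemtrans}
Let $(Y,E_Y,\Theta_Y)$ be a limit of $(X,E,L)$. Let $(Y',E',\Theta')$ be the stable limit of a family $(Y,E_Y,H_t)$ with $H_t\in|l\Theta_Y|$. Then $(Y',E',k\Theta')$ is a limit of $(X,E,L)$ for some $k\geq1$.
\end{lemma}
\begin{proof}
For $k$ large and divisible, every section of $\calO_Y(kl\Theta_Y)$ extends to $\calX$, by Serre vanishing. By inversion of adjunction, every polarized Calabi--Yau pair $(Y,E_Y,H)$ with $H\in|kl\Theta_Y|$ then lies in $F_{klm}(X)$. This set is closed, so it contains the limit of $(Y,E_Y,kH_t)$.
\end{proof}

\section{Uniruledness}\label{sectuniruled}
We compare the dimension of $|L|$ with that of the automorphism group.

\begin{proposition}\label{propsections}
If $(X,E)$ is a maximal pair of dimension $n$ and $L$ is ample, then $h^0(X,L)\ge n+1$.
\end{proposition}
\begin{proof}
We exhibit $n+1$ nonzero terms in the sum of Lemma \ref{lemcount}. Fix a $0$-stratum $p$, which gives the first term. Let $C_1,\dots,C_n$ be the $1$-strata through $p$. By adjunction, $C_i\cong\bP^1$, and $C_i$ contains exactly one other $0$-stratum $p_i$. If $L.C_i\ge2$, the term of $C_i$ is nonzero.

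Group the remaining curves, which have $L.C_i=1$, according to the point $p_i$. Consider a group of $k$ curves with common endpoint $q$. For two curves $C_i,C_j$ in the group, let $S$ be the $2$-stratum that they span at $p$. Then $(S,E_S)$ is a maximal pair. In particular, $S$ is rational, and $E_S$ is connected because $H^1(\omega_S)=0$. The curves $C_i$ and $C_j$ meet at $p$ and $q$ and contain no other $0$-strata. Hence $E_S=C_i+C_j$, and
$$h^0(S,\omega_S\otimes L)=1+\tfrac12\left(L_S^2-L_S.E_S\right)=\tfrac12L_S^2>0,$$
where $L_S=L|_S$. Distinct pairs $\{i,j\}$ give distinct strata $S$. Counting also the term of $q$, the group contributes at least $1+\binom k2\ge k$ nonzero terms. The proposition follows.
\end{proof}

\begin{remark}
Equality does not characterize $\bP^n$. It also holds for a del Pezzo surface of degree two, with $L=-K_X$ and $E$ a cycle of two $(-1)$-curves.
\end{remark}

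\begin{lemma}\label{lemaut}
The identity component of $\Aut(X,E,L)$ is a torus.
\end{lemma}
\begin{proof}
The group is linear algebraic, so it suffices to show that it contains no $\mathbb G_a$. Otherwise, the orbits give a dominant morphism $\mathbb A^1\times V\to X\setminus E$ with $V$ smooth of dimension $n-1$. A generator of $\omega_X(E)$ pulls back to a nonzero $n$-form on $\bP^1\times V$ with at most a simple pole along $\{\infty\}\times V$. This is impossible, since $\omega_{\bP^1}(\infty)$ has no sections.
\end{proof}

\begin{proof}[Proof of the Main Theorem, i)]
Let $(X,E,\Theta)$ be any point of $Q$, and put $r=\dim\Aut(X,E,L)$. By Lemma \ref{lemaut}, $r\le n$. The fibers of $|L|^\circ\to Q$ are orbits of $\Aut(X,E,L)$. Thus the image has dimension at least $h^0(L)-1-r$.

By Proposition \ref{propsections}, this number is positive unless $r=n$ and $h^0(L)=n+1$. In that case $X$ is a smooth toric variety, so $L$ is very ample and $(X,L)=(\bP^n,\calO(1))$. The invariant divisor $E$ is then the coordinate simplex. This pair is rigid and the torus is transitive on $|L|^\circ$, so $Q$ is a point.

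Otherwise, a nonconstant image of an open subset of $\bP^1$ passes through every point of $Q$. Since $\bC$ is uncountable, $Q$ is uniruled.
\end{proof}

\section{Stable limits with a torus action}\label{sectcenters}
We now fix a limit $(Y,E_Y,\Theta_Y)$ of $(X,E,L)$, and a family $\calX$ over a curve germ $0\in C$ that realizes it. We write $Y_i$ for the irreducible components of $Y$, and $(Y_i^\nu,E_i^\nu)$ for their normalizations, with the conductor included in the boundary.

\subsection{Log canonical centers}
The space $\calX$ is normal, and $(\calX,\calE+Y)$ is log canonical (lc) and crepant birational to $(X\times C,E\times C+X\times0)$. Indeed, the log pluricanonical generators of the two pairs differ by a function on $C$. This function is a unit, because both pairs are lc and have lc places over $0$. The same argument applies to any stable family whose underlying pair is generically constant.

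By a {\it center} we mean an lc center of $(\calX,\calE+Y)$ contained in $Y$. The components $Y_i$ are centers. For a center $Z$, let $\partial Z$ be the union of the centers strictly contained in $Z$. Fix a dlt modification of $(\calX,\calE+Y)$. A {\it source} of $Z$ is a stratum $S$ of this modification that is minimal among those mapping onto $Z$. With its different, it is a dlt pair $(S,\Delta_S)$ satisfying $K_S+\Delta_S\sim_\bQ0$.

\begin{theorem}[{\cite[Thm.~9.1]{fujino}, \cite[4.40--4.45]{kollar}}]\label{thmsources}
Let $Z$ be a center.
\begin{itemize}
\item[a)] $Z$ is normal outside $\partial Z$. An intersection of centers is a union of centers.
\item[b)] Up to crepant birational equivalence over $Z$, the source is independent of all choices. In the Stein factorization $S\to\widehat Z\to Z$, the extension $\bC(\widehat Z)/\bC(Z)$ is Galois, and each element of the Galois group is induced by a crepant birational self-map of $(S,\Delta_S)$.
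\item[c)] Strata of $S$ map onto centers. If $Z'\subset Z$ is a center, then $S$ contains a source of $Z'$, and every irreducible component of the preimage of $Z'$ in $Z^\nu$ is the image of a stratum of $S$.
\item[d)] The minimal strata of the modification over $0\in C$ all have the same dimension.
\end{itemize}
\end{theorem}

A $0$-stratum of $E$ gives monomial lc valuations of rational rank $n+1$. Hence the dimension in d) is zero, and every source has a $0$-stratum.

Let $\LC(Z)$ be the set of nontrivial restrictions to $\bC(Z)$ of divisorial lc places of $(S,\Delta_S)$, with positive rational multiples allowed. This set is countable. For a component $Y_i$, it is the set of divisorial lc places of $(Y_i^\nu,E_i^\nu)$. As usual, a valuation is evaluated on sections of a line bundle by means of a local generator at its center.

\begin{lemma}\label{lemfg}
Let $A$ be ample on $Y$ and let $v_1,\dots,v_k\in\LC(Z)$. Then the algebra
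$$\bigoplus_{m\ge0,\ a\in\mathbb N^k}\{s\in H^0(Z^\nu,mA)\mid v_j(s)\ge a_j\textrm{ for all }j\}$$
is finitely generated.
\end{lemma}
\begin{proof}
The moduli part of an lc-trivial fibration with effective boundary is b-semiample \cite{bfmt}. Applied to $S\to\widehat Z$, this gives an lc pair $(\widehat Z,\widehat\Delta)$ with $K_{\widehat Z}+\widehat\Delta\sim_\bQ0$, for which all nontrivial restrictions of lc places of $S$ are lc places. By Theorem \ref{thmsources} b), these include all the extensions of the $v_j$ to $\bC(\widehat Z)$. It suffices to prove the statement on $\widehat Z$ for this set of extensions; one then passes to a diagonal subalgebra and takes Galois invariants.

The affine cone $V$ over $(\widehat Z,\widehat\Delta)$ with respect to $A$ is lc, and our valuations define lc places $D_1,\dots,D_l$ over it. Let $\pi:(V',\Delta')\to V$ be a $\bQ$-factorial dlt modification on which they appear. For $b\in[0,1]^l$, the pair $(V',\Delta'-\sum b_jD_j)$ has a good minimal model over $V$, since $K_{V'}+\Delta'\sim_{\bQ,V}0$ (\cite[Thm.~1.1]{birkarflips}, \cite[Thm.~1.6]{hx}; see \cite{hashizume} for real coefficients). When all the members of a rational polytope of lc boundaries have good minimal models, the polytope is a finite union of rational polytopes with a common good minimal model on each \cite{mz}. It follows that $\bigoplus_a\pi_*\calO(-\sum a_jD_j)$ is finitely generated, as required.
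\end{proof}

\subsection{Faces and complexity}\label{sectfaces}
Assume now that a torus $T$, possibly trivial, acts on $(Y,E_Y)$ and on an ample line bundle $A$ that is a multiple of $\calO_Y(\Theta_Y)$. The divisor $\Theta_Y$ need not be invariant. The ring $R=\bigoplus_mH^0(Y,mA)$ is graded by the character lattice $M$ of $T\times\Gm$. The words {\it homogeneous} and {\it weight} refer to this grading, so the weight includes the degree $m$.

For an irreducible $T$-stable subvariety $Z\subset Y$, let $R_Z$ be the corresponding quotient of $R$, and let $\sigma_Z\subset M_\bQ$ be the cone spanned by its weights. Put
$$K_Z=\bC(Z)^T,\qquad c(Z)=\operatorname{trdeg}_\bC K_Z.$$
The elements of $K_Z$ are the ratios of elements of $R_Z$ of equal weight. The {\it complexity} of $Y$ is $\max_ic(Y_i)$.

For a nonzero face $\tau$ of $\sigma_Z$, the part of $R_Z$ with weights in $\tau$ is both a subring and a quotient ring. As a quotient it defines a subvariety $Z_\tau\subset Z$, which we call a {\it face} of $Z$. We thus regard $R_{Z_\tau}$ as a subring of $R_Z$. The preimage of $Z_\tau$ in $Z^\nu$ is the analogous face of $Z^\nu$; in particular, it is irreducible. A {\it face of $Y$} is a face of one of its components. This includes the components themselves.

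A {\it vertical place} over $Y_i$ is a divisorial lc place $u$ of the trivial family $(Y_i^\nu,E_i^\nu)$ over $\bC[[t]]$, with the central fiber added to the boundary, normalized by $u(t)=1$. There are countably many vertical places.

\begin{lemma}\label{lemtwist}
Let $v$ be trivial or in $\LC(Y_i)$, and let $\eta\in\operatorname{Hom}(M,\bQ)$. Then there are a vertical place $u$ and a constant $\kappa$ such that
$$u(s)=v(s)+\langle\eta,\chi\rangle+\kappa\deg s$$
for all nonzero $s\in R_{Y_i}$ of weight $\chi$. Moreover, every face $Z$ of $Y$ is a center, and the elements of $\LC(Z)$ are $T$-invariant.
\end{lemma}
\begin{proof}
The torus fixes a log pluricanonical generator $\omega$ of $(Y_i^\nu,E_i^\nu)$, because log pluricanonical representations have finite image \cite{fg}. After a base change $t\mapsto t^d$, we may assume that $\eta$ restricts to a cocharacter of $T$. The automorphism $(y,t)\mapsto(\eta(t)y,t)$ preserves the product of $\omega$ with the appropriate power of $dt/t$, so it permutes the vertical places. Applying it, or its inverse, to the Gauss extension of $v$ gives $u$.

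For $v$ trivial, the center of $u$ is the face on which $\eta$ is minimal in the degree one slice of $\sigma_{Y_i}$. So the proper faces of $Y_i^\nu$ are lc centers of $(Y^\nu_i,E^\nu_i)$, and they map onto centers by Theorem \ref{thmsources} c).

By b) and c) of that theorem, $\LC(Z)$ is determined by $Z$ and the pair $(Y_i^\nu,E_i^\nu)$. Hence $T$ permutes this countable set. The stabilizer of an element is a closed subgroup of countable index, so it is all of $T$.
\end{proof}

\section{Extremal sections}\label{sectgauge}
We keep the notation of \S\ref{sectfaces}. Our goal is to choose one section of each weight on each face, piecewise multiplicatively, in such a way that its vanishing cannot be improved along all lc places at once.

For a face $Z$ of $Y$, let $H_Z$ be the multiplicative group of nonzero homogeneous fractions of $R_Z$, modulo constants and tensored with $\bQ$. Weights and valuations extend to $H_Z$. An element of $H_Z$ is {\it regular} if a positive power of it is a section of a multiple of $A$ on $Z^\nu$. A {\it gauge} on $Z$ is a map $g:\sigma_Z\to H_Z$ such that $g(\chi)$ is regular of weight $\chi$, and $g(\chi+\chi')=g(\chi)g(\chi')$ on each cone of some finite rational subdivision of $\sigma_Z$.

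\begin{proposition}\label{propgauge}
There are gauges $g_Z$ on the faces $Z$ of $Y$ with the following properties.
\begin{itemize}
\item[(1)] $g_Z$ restricts to $g_{Z_\tau}$ on each nonzero face $\tau$ of $\sigma_Z$.
\item[(2)] If $\chi$ is in the relative interior of $\sigma_Z$, then a power of $g_Z(\chi)$ lifts to a homogeneous element of $R$ that vanishes on all components of $Y$ not containing $Z$.
\item[(3)] If $c(Z)>0$, there is a finite nonempty set $\calV_Z\subset\LC(Z)$ of valuations, each nontrivial on $K_Z$, such that no regular $h\in H_Z$ of any weight $\chi$ satisfies $v(h)>v(g_Z(\chi))$ for all $v\in\calV_Z$.
\end{itemize}
\end{proposition}
\begin{proof}
We use induction on $\dim Z$. The gauges of the proper faces define $g_Z$ on the boundary of $\sigma_Z$. Choose a nonzero homogeneous $s_*\in R_Z$ that vanishes on $\partial Z$ and whose weight $\chi_*$ is in the relative interior of $\sigma_Z$. Define a gauge $b$ by
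$$b(\chi+x\chi_*)=g_Z(\chi)\,s_*^x\qquad(\chi\in\partial\sigma_Z,\ x\ge0).$$
For interior $\chi$, the element $b(\chi)$ vanishes on the preimage $D\subset Z^\nu$ of $\partial Z$. If $c(Z)=0$, we set $g_Z=b$ and go to Step 4. Assume that $c(Z)>0$, and let $S$ be a source of $Z$.

\smallskip
\noindent{\it Step 1: the set $\calV_Z$.} We include valuations of three kinds.

First, we include one element of $\LC(Z)$ that is nontrivial on $K_Z$. To find it, take a monomial valuation with rationally independent weights at a $0$-stratum of $S$. Its residue field is $\bC$, so it is nonzero on some element of $K_Z$. The same is then true for nearby rational weights.

Second, for each irreducible component of $D$ we choose an element of $\LC(Z)$ centered on it, using Theorem \ref{thmsources} c). We include it if it is nontrivial on $K_Z$.

Third, let $Z'$ be a proper face of $Z$ with $c(Z')>0$, let $\widetilde Z'\subset Z^\nu$ be its preimage, and let $S'\subset S$ be a source of $Z'$. Let $v'$ be any extension to $\bC(\widetilde Z')$ of an element of $\calV_{Z'}$. By Theorem \ref{thmsources} b), $v'$ is the restriction of an lc place of $S'$. This place is monomial at the generic point of a stratum, where $(S,\Delta_S)$ has simple normal crossings. Extend it to a monomial valuation $\tilde v$ on $S$ by giving weight $N$ to the boundary divisors containing $S'$. Restriction to $S'$ only deletes monomials, so
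\begin{equation}\label{eqlift}
\tilde v(h)\le v'(h|_{\widetilde Z'})
\end{equation}
for every section $h$ on $Z^\nu$. For a fixed $h$ with nonzero restriction, equality holds for $N\gg0$. Choose $N$ so large that equality holds for the finitely many generators of the gauge $g_{Z'}$, and that $\tilde v$ is nontrivial on $K_{Z'}\subset K_Z$. We include the restriction of $\tilde v$ to $\bC(Z)$, for each of the finitely many choices of $Z'$ and $v'$.

\smallskip
\noindent{\it Step 2: the threshold function.} For $\chi\in\sigma_Z$, let $e(\chi)$ be the largest $e$ for which some regular $h$ of weight $\chi$ satisfies
$$v(h)\ge v(b(\chi))+e\quad\textrm{for all }v\in\calV_Z.$$
By Lemmas \ref{lemfg} and \ref{lemtwist}, the pairs $(\chi,(a_v))$ for which there is a regular $h$ of weight $\chi$ with all $v(h)\ge a_v$ are the rational points of a rational polyhedral cone. Hence the maximum exists, and $e$ is a nonnegative, continuous, rational piecewise linear function.

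We claim that $e=0$ on $\partial\sigma_Z$. Suppose that $\chi\ne0$ lies in $\sigma_{Z'}$ for a proper face $Z'$, and that $h$ realizes $e(\chi)>0$. If $c(Z')=0$, the weight spaces on $\widetilde Z'$ have dimension at most one, so $h=b(\chi)$, a contradiction. If $c(Z')>0$, then \eqref{eqlift} gives $v'(h|_{\widetilde Z'})>v'(g_{Z'}(\chi))$ for all extensions $v'$ of all elements of $\calV_{Z'}$. Take the norm of $h|_{\widetilde Z'}$ down to $Z'$, and then its root of order $\deg(\widetilde Z'/Z')$. The result is a regular element of $H_{Z'}$ of weight $\chi$ that violates (3) for $Z'$. This proves the claim.

\smallskip
\noindent{\it Step 3: the gauge.} Choose a simplicial subdivision of $\sigma_Z$ on whose cones $b$ is multiplicative and $e$ is linear. On the boundary rays put $g_Z=b$. On each interior ray let $g_Z$ be given by an element realizing $e$. Extend multiplicatively over the cones. Then (1) holds, and Step 2 gives
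$$v(g_Z(\chi))\ge v(b(\chi))+e(\chi)\qquad(\chi\in\sigma_Z,\ v\in\calV_Z).$$
Property (3) follows from the maximality of $e(\chi)$.

Now let $\chi$ be interior, and let $v$ be one of the valuations chosen for the components of $D$. Then $v(g_Z(\chi))\ge v(b(\chi))>0$. This follows from the last inequality if $v\in\calV_Z$, and otherwise from the triviality of $v$ on $K_Z$. Thus $g_Z(\chi)$ vanishes on $D$.

\smallskip
\noindent{\it Step 4: lifting.} Let $Y''$ be the union of the components of $Y$ not containing $Z$. By Theorem \ref{thmsources} a), the set $\partial Z$ contains both $Z\cap Y''$ and the non-normal locus of $Z$. For interior $\chi$, the element $g_Z(\chi)$ vanishes on $D$. So a sufficiently high power of it descends to $Z$ and extends by zero to $Z\cup Y''$. By Serre vanishing, a further power lifts to $Y$, and the lift can be taken homogeneous. This proves (2).
\end{proof}

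\section{Limits without moduli}\label{sectdeg}

\subsection{Degenerating the polarizing divisor}\label{sectlimit}
Let $s_1,\dots,s_N\in H^0(Y,mA)$ be homogeneous sections without common zeros, of weights $\chi_j$, and let $w_1,\dots,w_N\in\bQ$. We apply Theorem \ref{thmkx} to $(Y,E_Y)$ with the divisor of
$$\theta=\sum_j\gamma_jt^{w_j}s_j,\qquad \gamma_j\in\bC\textrm{ very general}.$$
A base change rescales the $w_j$. So we may assume that they are integers and that the stable family $(\calY,\calE,\mathcal H)$ exists over $\bC[[t]]$. Denote its central fiber by $(Y',E',\Theta')$. By Lemma \ref{lemtrans}, it is a limit of $(X,E,L)$ after $\Theta'$ is replaced by a multiple.

For a vertical place $u$ over $Y_i$, put $\mu(u)=\min_j(w_j+u(s_j))$, where sections vanishing on $Y_i$ have value $\infty$. Multiplication by $\theta^k$ identifies $H^0(\calY,\calO(k\mathcal H))$ with a lattice $\Lambda_k\subset H^0(Y,kmA)((t))$.

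\begin{lemma}\label{lemlattice}
We have
$$\Lambda_k=\{s\mid u(s)\ge k\mu(u)\textrm{ for all vertical places }u\}.$$
The torus $T'=T\times\Gm$ acts on $(Y',E')$ and on a multiple of $\calO_{Y'}(\Theta')$. The homogeneous sections of large divisible degree on $Y'$ are the reductions of the elements $t^as\in\Lambda_k$ with $s\in R$ homogeneous.
\end{lemma}
\begin{proof}
There are countably many vertical places, even allowing for all base changes. Since the $\gamma_j$ are very general, $u(\theta)=\mu(u)$ for each of them.

The vertical places are lc places of the normalization of $(\calY,\calE+Y')$, so their centers are not contained in $\mathcal H$. Thus $u(s/\theta^k)\ge0$ for $s\in\Lambda_k$. Conversely, $\calY$ is $S_2$ and is regular at the generic points of $Y'$, and these points define vertical places. This proves the formula.

The formula is invariant under $T$ and under rescaling $t$. The other claims follow, since $H^0(Y',k\Theta')=\Lambda_k/t\Lambda_k$ for large divisible $k$.
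\end{proof}

Let $W$ be an irreducible component of $Y'$. It defines a vertical place $u_W$ over some $Y_i$. An element $t^as\in\Lambda_k$ is nonzero on $W$ if and only if $a+u_W(s)=k\mu(u_W)$. In particular, the field $K_W=\bC(W)^{T'}$ is contained in the residue field of $u_W$ on $K_{Y_i}$. Hence
\begin{equation}\label{eqdrop}
c(W)\le c(Y_i),\ \textrm{ and equality implies that }u_W\textrm{ is trivial on }K_{Y_i}.
\end{equation}

Suppose that $u_W$ is trivial on $K_{Y_i}$. Then there is a $\xi\in\operatorname{Hom}(M,\bQ)$ such that $u_W(s)=\langle\xi,\chi\rangle$ for every nonzero $s\in R_{Y_i}$ of weight $\chi$. For any $\xi$, let the {\it initial set} $J(i,\xi)$ consist of the indices that minimize $w_j+\langle\xi,\chi_j\rangle$ among those with $s_j|_{Y_i}\neq0$.

\begin{lemma}\label{leminitial}
In this situation, put $J=J(i,\xi)$. Let $t^as\in\Lambda_k$ be nonzero on $W$, with $s$ of weight $\chi$. Then $\chi$ lies in the cone spanned by the $\chi_j$, $j\in J$. Furthermore,
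$$v(s)+\langle\zeta,\chi\rangle\ge k\min_{j\in J}\left(v(s_j)+\langle\zeta,\chi_j\rangle\right)$$
for all $v\in\LC(Y_i)$ and all $\zeta\in\operatorname{Hom}(M,\bQ)$.
\end{lemma}
\begin{proof}
For rational $\lambda>0$, apply Lemma \ref{lemlattice} to the vertical place that Lemma \ref{lemtwist} associates with $\lambda v$ and $\xi+\lambda\zeta$. The terms involving $\kappa$ cancel, and we get
$$a+\lambda v(s)+\langle\xi+\lambda\zeta,\chi\rangle\ge k\min_j\left(w_j+\lambda v(s_j)+\langle\xi+\lambda\zeta,\chi_j\rangle\right).$$
The two sides agree at $\lambda=0$. Comparing their right derivatives gives the inequality. The same argument applies with $v$ trivial, and then the inequality for all $\zeta$ says that $\chi/k$ lies in the convex hull of the $\chi_j$, $j\in J$.
\end{proof}

\subsection{Lowering the complexity}
\begin{proposition}\label{propdrop}
If $Y$ has complexity $c>0$, then the $s_j$ and $w_j$ can be chosen so that $Y'$ has complexity less than $c$ for the action of $T'$.
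\end{proposition}
\begin{proof}
Take the gauges of Proposition \ref{propgauge}. Choose finitely many rational linear forms $\ell$ on $M_\bQ$ such that all the cones in the subdivisions for these gauges are unions of cones of the fan $\Sigma$ cut out by the $\ell$. Put $\phi=\sum|\ell|$. This is a convex function whose domains of linearity are the maximal cones of $\Sigma$.

Fix $m$ large and divisible. For each face $Z$ of $Y$ and each ray of $\Sigma$ meeting the relative interior of $\sigma_Z$, let $\chi$ be the point of degree $m$ on the ray. Let $s_{Z,\chi}\in R$ be a lift of $g_Z(\chi)$ as in (2), and assign to it the exponent
$$w=\phi(\chi)+\delta(n-\dim Z),\qquad 0<\delta\ll1.$$
Complete this collection by a homogeneous basis of $H^0(Y,mA)$, with very large exponents.

We determine the initial sets on a component $Y_i$. Suppose that $s_{Z,\chi}$ is nonzero on $Y_i$. Then $Z\subset Y_i$. In fact $Z\subset(Y_i)_\tau$, where $\tau$ is the face of $\sigma_{Y_i}$ containing $\chi$ in its relative interior. The section $s_{(Y_i)_\tau,\chi}$ also belongs to our collection. By (1), it restricts on $Y_i$ to $g_{Y_i}(\chi)$, and its exponent is strictly smaller unless $Z=(Y_i)_\tau$.

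The initial sets correspond to the lower faces of the convex hull of the points $(\chi_j,w_j)$ with $s_j|_{Y_i}\neq0$. The weights of the sections $s_{(Y_i)_\tau,\chi}$ span $\sigma_{Y_i}$, so the added basis elements lie on no lower face. For small $\delta$, the lower faces define a subdivision that refines $\Sigma$. We conclude:
\begin{itemize}
\item[$(*)$] for every initial set $J$ on $Y_i$, we have $s_j|_{Y_i}=g_{Y_i}(\chi_j)$ for all $j\in J$, and $g_{Y_i}$ is multiplicative on the cone spanned by these $\chi_j$.
\end{itemize}

Suppose that a component $W$ of $Y'$, lying over $Y_i$, has $c(W)\ge c$. By \eqref{eqdrop}, $c(W)=c(Y_i)=c$ and $u_W$ is trivial on $K_{Y_i}$. Write $g=g_{Y_i}$. Choose elements $t^ar_0,\dots,t^ar_c\in\Lambda_k$, nonzero on $W$ and with all $r_l$ of one weight $\chi$, such that the ratios $r_l/r_0$ ($l\geq1$) are algebraically independent on $W$, and hence on $Y_i$. After taking powers, we may assume that $g(\chi)\in R_{Y_i}$.

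Let $v\in\calV_{Y_i}$. By $(*)$, the function $v\circ g$ is linear on the cone spanned by the initial set of $W$. Apply Lemma \ref{leminitial} with $\zeta$ equal to $-v\circ g$ on this cone. We obtain $v(r_l)\ge v(g(\chi))$. Thus, among the functions $r_l/g(\chi)\in K_{Y_i}$ there are $c$ algebraically independent ones, say $f_1,\dots,f_c$, and $v(f_l)\ge0$ for all $l$ and all $v\in\calV_{Y_i}$.

Each such $v$ is nontrivial on $K_{Y_i}$, so its residue field there has transcendence degree less than $c$. Hence there is a nonzero polynomial $P_v$ with $v(P_v(f_1,\dots,f_c))>0$. Put $P=\prod_vP_v$ and $d=\deg P$. Then
$$h=P(f_1,\dots,f_c)\,g(\chi)^d$$
is a nonzero element of $R_{Y_i}$ of weight $d\chi$, and $v(h)>v(g(d\chi))$ for all $v\in\calV_{Y_i}$. This contradicts (3).
\end{proof}

\subsection{The case of complexity zero}
If $Y$ has complexity zero, its normalized components are toric, but the gluing and the polarizing divisor may still have moduli. One more degeneration removes them.

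\begin{proposition}\label{proprigid}
There is a countable set $\mathcal R_n$ of isomorphism classes of polarized Calabi--Yau pairs, depending only on $n$, such that every maximal pair of dimension $n$ with an ample line bundle has a limit in $\mathcal R_n$.
\end{proposition}
\begin{proof}
Start with $Y=X$ and the trivial torus. Applying Proposition \ref{propdrop} at most $n$ times, we obtain a limit $Y$ of complexity zero. We perform the construction of \S\ref{sectlimit} once more, with $s_1,\dots,s_N$ a homogeneous basis of a very ample $H^0(Y,mA)$. We take the $w_j$ general, so that the weights in each initial set are linearly independent.

Put $x_j=\gamma_jt^{w_j}s_j\in\Lambda_1$. Let $W$ be a component of $Y'$ over $Y_i$. Since $K_{Y_i}=\bC$, Lemma \ref{leminitial} applies to $W$; let $J$ be its initial set. The $x_j$ that are nonzero on $W$ are those with $j\in J$. The weight spaces of $R_{Y_i}$ have dimension at most one. So, by Lemma \ref{leminitial}, every nonzero homogeneous element of $R_W$ has a power that is a scalar multiple of a monomial in these $x_j$. In particular, suitable powers of the $x_j$ have no common zero on $\calY$.

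Where the power of $x_j$ does not vanish, the ratios $x_l/x_j$ are regular on the generic fiber and at the generic points of $Y'$. Hence they are regular, by the $S_2$ property. We obtain a finite equivariant morphism
$$\pi=(x_1:\dots:x_N):Y'\to\bP^{N-1},\qquad \Theta'=\pi^*\{x_1+\dots+x_N=0\}.$$
Each normalized component $W^\nu$ is a toric variety, and $\pi$ maps it onto a coordinate subspace $\bP^n$ by a morphism that restricts to an isogeny of tori. Up to isomorphism over $\bP^n$, there are countably many such covers.

The conductor and $E'$ are supported on the toric boundaries, which leaves countably many choices for them. The variety $Y'$ is determined by its normalization, the conductor, and an involution of the normalized conductor \cite[Prop.~5.3]{kollar}. This involution commutes with the finite map $\pi$, so there are finitely many choices for it. Thus the triples $(Y',E',k\Theta')$, $k\geq 1$, that arise in this way form a countable set.
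\end{proof}

\section{Rational chain connectedness}\label{sectrcc}

\begin{proof}[Proof of the Main Theorem, ii)]
Let $(X_b,E_b,L_b)_{b\in B}$ be the family of Section \ref{sectreview}. By Proposition \ref{proprigid}, for each $b$ there is an $m$ such that $F_m(X_b)$ contains a point of $\mathcal R_n$. Call a subset of $B$ {\it large} if it is not contained in a countable union of proper closed subsets. The variety $B$ is large, and in any countable cover of a large set some member is large. Hence there are $m_0$ and $o\in\oQ_{m_0}$ such that $o\in F_{m_0}(X_b)$ for all $b$ in a large set $B'$.

Let $m=km_0$. Multiplying the polarizing divisor of $o$ by $k$, we get a point $o_m\in\oQ_m$ that lies in $F_m(X_b)$ for all $b\in B'$. Let $V$ be the normalization of $\oQ_m$, and fix an ample class on $V$. After removing a proper closed subset of $B$, we may assume that each $F_m(X_b)$ meets the normal locus of $\oQ_m$. Its strict transform $G_b\subset V$ is a unirational projective variety. For $b\in B'$, it contains one of the finitely many preimages of $o_m$.

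For such a preimage $p$ and an integer $d$, let $V_{p,d}\subset V$ be the set of points joined to $p$ by a chain of rational curves of total degree at most $d$. This set is closed, since such chains specialize to chains of the same kind. For $b\in B'$, the variety $G_b$ is contained in some $V_{p,d}$. So a single $V_{p,d}$ contains $G_b$ for a large, and in particular dense, set of $b$. The union of these $G_b$ is dense in $V$, because the spaces $|mL_b|^\circ$ dominate $Q_m$. Thus $V=V_{p,d}$. It follows that $V$, and hence $\oQ_m$, is rationally chain connected.
\end{proof}

\begin{corollary}\label{corklt}
Let $m$ be a positive multiple of $m_0$. Then $\operatorname{CH}_0(\oQ_m)\cong\mathbb Z$. If the normalization of $\oQ_m$ admits a klt boundary, then $\oQ_m$ is rationally connected.
\end{corollary}
\begin{proof}
The first statement is immediate. For the second, a rationally chain connected projective variety that admits a klt boundary is rationally connected, by Hacon--McKernan \cite{hm}.
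\end{proof}

\end{document}
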